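\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{pfof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\bE}{\bar{\mathbb E}}
\newcommand{\BBW}{{\mathbb W}}
\newcommand{\BBM}{{\mathbb M}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{{\mathsf a}}
\newcommand{\var}{\textup{-var}}

\title{Iterated invariance principle under optimal Gordin-type criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

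\begin{document}
\maketitle

\begin{abstract}
We prove the iterated weak invariance principle for invertible dynamical systems under the $L^1$ Gordin criterion, answering a question of Galton and Melbourne. More generally, the principle holds for a square integrable observable $v=m+\chi\circ T-\chi$, with $m$ a martingale difference, whenever $v$ and $\chi$ lie in complementary Orlicz classes. Neither mixing nor adaptedness is assumed. This condition is optimal in terms of the tails of $v$ and $\chi$, and it cannot be replaced by integrability of $|v||\chi|$. We also bound the rough path norms, and deduce homogenisation of fast-slow systems.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A slow variable driven by a fast chaotic map $T$ is often approximated by a stochastic differential equation (SDE). The weak invariance principle (WIP) for the driving observable $v$ identifies the noise in this equation, but not the drift. Kelly \& Melbourne~\cite{KM16} showed that the missing information is supplied by the iterated WIP, a joint limit law for Birkhoff sums and iterated sums. Combined with bounds on variation norms, it yields convergence to the SDE~\cite{CFKMZ19,CFKMZ22}. Such results are available for systems modelled by Young towers~\cite{FV22,KKM22,MV16} and for additive functionals of Markov processes~\cite{DOP21}; see~\cite{EFO26} for an overview.

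In the absence of such structure, the basic tool is Gordin's decomposition~\cite{Gordin69}
\begin{equation}\label{eq:mc}
v=m+\chi\circ T-\chi,
\end{equation}
where $m$ is a martingale difference. The case $\chi\in L^2$ is treated in~\cite{KM16}. For bounded observables of slowly mixing systems, the natural hypothesis is the $L^1$ Gordin criterion, which gives only $\chi\in L^1$. The ordinary WIP is known in this setting~\cite{DMV07,DR00,GM22}. Galton \& Melbourne~\cite{GM22} proved the iterated WIP under the $L^1$ criterion for noninvertible maps. For invertible maps, where $v$ need not be adapted to the filtration, they assumed that $T$ is mixing and that one of the two series in the criterion is summable in $L^2$. They left the $L^1$ case open.

We settle this case (Theorem~\ref{thm:L1}) and determine how far the hypothesis can be weakened. Let $Q_f$ denote the decreasing rearrangement of $|f|$. The iterated WIP holds, with $p$-variation bounds for every $p>2$, for each $v\in L^2$ of the form~\eqref{eq:mc} such that
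\begin{equation}\label{eq:Q}
\int_0^1 Q_v(t)Q_\chi(t)\,dt<\infty.
\end{equation}
No weaker condition on the tails of $v$ and $\chi$ suffices. One might hope to replace~\eqref{eq:Q} by $|v||\chi|\in L^1$. This works for adapted $v$, but in general the iterated WIP can fail even when $|v||\chi|\equiv0$ (Theorem~\ref{thm:sharp}). Our main result, Theorem~\ref{thm:main}, also allows series of observables with different integrability. It therefore applies under the nonadapted Hannan and Maxwell--Woodroofe conditions as well. For the ordinary WIP, conditions coupling the integrability of a coboundary with that of its transfer function appear in~\cite{Giraudo16,VS00}, and quantile conditions go back to~\cite{DMR94}.

The obstacle in~\cite{GM22} is that $m\otimes\chi$ need not be integrable. We replace $m$ by a cohomologous adapted function $u$ which is as integrable as $v$, with a transfer function which is as integrable as $\chi$. When $v$ is bounded, $u$ is the velocity of a particle that chases the martingale at bounded speed. The lag of the particle behaves like a queue. Its construction follows Loynes~\cite{Loynes62}, and its integrability comes from the second moment balance behind Kingman's bound~\cite{Kingman62}.

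Section~\ref{sec:main} contains the main theorem and its proof. Explicit criteria are derived in Section~\ref{sec:gordin}. Section~\ref{sec:ex} gives examples, including those showing optimality, and Section~\ref{sec:fs} treats homogenisation.

\paragraph{Notation}
We write $\delta\chi=\chi\circ T-\chi$ and $x\otimes y=xy^T$. The $L^q$ norm is $|\;|_q$, and $\int f$ means $\int_\Lambda f\,d\mu$. For $0<t\le1$, $Q_f(t)=\inf\{x\ge0:\mu(|f|>x)\le t\}$. Stochastic integrals are of It\^o type. In Section~\ref{sec:main}, $A\ll B$ means $A\le CB$ with $C$ depending only on the exponent $p$.

\section{General setting}
\label{sec:main}

Throughout, $T$ is an ergodic measure-preserving transformation, invertible or not, of a probability space $(\Lambda,\cF,\mu)$. A sigma-algebra $\cG\subset\cF$ is {\em subinvariant} if $T^{-1}\cG\subset\cG$. A {\em $\cG$-martingale difference} is then a $\cG$-measurable $m\in L^1$ with $\E(m|T^{-1}\cG)=0$. For $\cG=\cF$ this means that $Pm=0$, where $P$ is the transfer operator of $T$.

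A {\em Young function} is a map $\Psi:\Lambda\times\R\to[0,\infty)$, measurable in $\omega$, even and convex in $x$, with $\Psi(\omega,0)=0$. It is {\em $\cG$-measurable} if each $\Psi(\cdot,x)$ is, and {\em nonrandom} if it does not depend on $\omega$. Its conjugate is $\Psi^*(\omega,y)=\sup_x\{xy-\Psi(\omega,x)\}\in[0,\infty]$. We suppress $\omega$, so $\Psi(\chi)$ is the function $\omega\mapsto\Psi(\omega,\chi(\omega))$. Young's inequality reads $|xy|\le\Psi(x)+\Psi^*(y)$, with equality when $y$ is a subgradient of $\Psi$ at $x$.

We call $f:\Lambda\to\R$ {\em $\cG$-elementary} if $f=m+\delta\chi$, where $m$ is a $\cG$-martingale difference and $\chi$ is measurable, and there is a $\cG$-measurable Young function $\Psi$ such that
\begin{equation}\label{eq:elem}
[f]^2=\int\big\{f^2+\Psi(\chi)+\Psi^*(f)\big\}<\infty.
\end{equation}
The data $(m,\chi,\Psi)$ are regarded as part of $f$. For example, if $f\in L^\infty$ and $\chi\in L^1$, then $\Psi(x)=|f|_\infty|x|$ gives
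\begin{equation}\label{eq:bdd}
[f]^2\le|f|_\infty(|f|_1+|\chi|_1).
\end{equation}

Fix a subinvariant sigma-algebra $\cF_0$ and let $v:\Lambda\to\R^d$. The basic case of our hypothesis is that each component $v^\alpha$ is $\cF_0$-elementary. In general, we assume:
\begin{itemize}
\item[(H)] Each component has the form $v^\alpha=\sum_i f_{\alpha i}\circ T^{k_{\alpha i}}$, where the $f_{\alpha i}$ are $\cF_0$-elementary and $N=\sum_{\alpha,i}[f_{\alpha i}]<\infty$. Moreover, either all the integers $k_{\alpha i}$ are zero, or all the Young functions are nonrandom.
\end{itemize}
Negative $k_{\alpha i}$ are permitted only if $T$ is invertible. Set
\[
W_n(t)=n^{-1/2}\sum_{0\le j<[nt]}v\circ T^j,\qquad
\BBW_n(s,t)=n^{-1}\sum_{[ns]\le i<j<[nt]}(v\circ T^i)\otimes(v\circ T^j),
\]
and $\BBW_n(t)=\BBW_n(0,t)$. Variation norms of $\BBW_n$ refer to the increments $\BBW_n(s,t)$.

\begin{thm}\label{thm:main}
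Assume \textup{(H)}.
\begin{itemize}
\item[(a)] The limits $\Sigma=\lim_n\int W_n(1)\otimes W_n(1)$ and $E=\lim_n\int\BBW_n(1)$ exist. In particular, $E$ is the Ces\`aro sum of $\sum_{j\ge1}\int v\otimes(v\circ T^j)$.
\item[(b)] For each $p>2$ there is a constant $C=C(p,d)$ such that for all $n\ge1$ and $K>0$,
\[
\int\big\{\|W_n\|_{p\var;[0,K]}^2+\|\BBW_n\|_{p/2\var;[0,K]}\big\}\le CKN^2.
\]
\item[(c)] For every probability measure $\nu$ absolutely continuous with respect to $\mu$, we have $(W_n,\BBW_n)\to_w(W,\BBW)$ in $D([0,\infty),\R^d\times\R^{d\times d})$ on $(\Lambda,\nu)$. Here $W$ is Brownian motion with covariance $\Sigma$ and
\[
\BBW(t)=\int_0^tW\otimes dW+tE.
\]
\end{itemize}
\end{thm}

\begin{rmk}
In the basic case $v=m+\delta\chi$, the proof shows that $m\in L^2$ and $\Sigma=\int m\otimes m$. Hence $c^T\Sigma c=0$ implies $c\cdot v=\delta(c\cdot\chi)$. Conversely, if $c\cdot v$ is a measurable coboundary, then $c\cdot W_n(1)\to0$ in probability, so $c^T\Sigma c=0$.
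\end{rmk}

\begin{rmk}
Each component may have its own Young function. Nothing is assumed about the products $v^\alpha\chi^\beta$ with $\alpha\ne\beta$, although these are the ones that enter the L\'evy area.
\end{rmk}

Until Subsection~\ref{sec:IWIP}, all observables are real-valued.

\subsection{Variation norms}

For integers $0\le a\le b$, write
\[
f_{a,b}=\sum_{a\le j<b}f\circ T^j,\qquad I_{a,b}(f,g)=\sum_{a\le i<j<b}(f\circ T^i)(g\circ T^j),
\]
so that
\begin{equation}\label{eq:shuffle}
I_{a,b}(f,g)+I_{a,b}(g,f)=f_{a,b}\,g_{a,b}-(fg)_{a,b}.
\end{equation}
For an array $A=(A_{a,b})$ and $r\ge1$, let $V_r^n(A)$ be the supremum of $(\sum_i|A_{a_i,a_{i+1}}|^r)^{1/r}$ over $0\le a_0<\dots<a_k\le n$. Let $V_\infty^n(A)=\max_{a<b\le n}|A_{a,b}|$. For an observable $f$, $V_r^n(f)$ refers to the array $(f_{a,b})$. We have
\begin{equation}\label{eq:interp}
V_r^n\le V_s^n\quad\text{and}\quad V_r^n\le(V_s^n)^{s/r}(V_\infty^n)^{1-s/r}\qquad\text{for $s<r$.}
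\end{equation}
Thus if $n^{-1}V_s^n(A)$ is uniformly integrable and $n^{-1}V_\infty^n(A)\to0$ in probability, then $n^{-1}V_r^n(A)\to0$ in $L^1$. The same holds with each $V^n$ replaced by its square.

Call $f\in L^2$ {\em tame} if the sequence $n^{-1}V_q^n(f)^2$ is uniformly integrable for every $q>2$. Call $f$ {\em negligible} if this sequence tends to zero in $L^1$ for every $q>2$. Both classes are linear spaces, and negligible observables are tame. Fix $p>2$ and define
\[
\|f\|=\sup_n n^{-1/2}|V_p^n(f)|_2\ge|f|_2,\qquad \|A\|_*=\sup_n n^{-1}|V_{p/2}^n(A)|_1.
\]
We write $A\approx B$ if there is a constant $c$ for which the array $R_{a,b}=A_{a,b}-B_{a,b}-c(b-a)$ satisfies $n^{-1}|V^n_{p/2}(R)|_1\to0$. Since $|c|\le\|A-B\|_*$, this relation is preserved under sums that converge in $\|\;\|_*$.

Two kinds of arrays are easily handled. For $F\in L^1$, the array $(F_{a,b})$ has norm at most $|F|_1$, and is $\approx0$ by the ergodic theorem and~\eqref{eq:interp}. By Cauchy--Schwarz, $(f_{a,b}\,g_{a,b})$ has norm at most $\|f\|\|g\|$, and is $\approx0$ if $f$ is negligible and $g$ is tame.

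\begin{prop}\label{prop:mart}
Let $m\in L^2$ be a $\cG$-martingale difference.
\begin{itemize}
\item[(a)] $m$ is tame and $\|m\|\ll|m|_2$.
\item[(b)] If $f\in L^2$ is $\cG$-measurable, then $|V_{p/2}^n(I(m,f))|_1\ll n^{1/2}|m|_2\,|V_p^n(f)|_2$.
\end{itemize}
\end{prop}

\begin{proof}
The process $x_k=m_{n-k,n}$, $0\le k\le n$, is a martingale for the filtration $T^{-(n-k)}\cG$. L\'epingle's inequality~\cite{Lepingle76} states that its $q$-variation satisfies $|V_q(x)|_s\le C_{q,s}|x_n|_s$ for $q>2$ and $1<s<\infty$. Taking $s=2$ gives the bound in~(a). If $m$ is bounded, then $s=4$ and Burkholder's inequality show that $n^{-1}V_q^n(m)^2$ is bounded in $L^2$. Bounded martingale differences are dense among those in $L^2$, so $m$ is tame in general.

For~(b), we use the estimate of Friz \& Zorin-Kranich~\cite[Theorem~1.1]{FZK23}: if $x$ is a martingale and $z$ is adapted, then $\Pi_{k,l}=\sum_{k\le j<l}(z_j-z_k)(x_{j+1}-x_j)$ satisfies
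\[
|V_r(\Pi)|_1\le C_{p,r}|V_p(z)|_2\,|V_\infty(x)|_2\qquad\text{whenever $1/r<1/p+1/2$.}
\]
Take $r=p/2$ and $z_k=f_{n-k,n}$. Then $\Pi_{k,l}=I_{n-l,n-k}(m,f)$, and~(b) follows from Doob's inequality.
\end{proof}

\begin{lemma}\label{lem:cob}
Let $\eta:\Lambda\to\R$ be measurable.
\begin{itemize}
\item[(a)] If $\delta\eta$ is bounded below by an integrable function, then $\delta\eta\in L^1$ and $\int\delta\eta=0$.
\item[(b)] If $\delta\eta$ is tame, then $n^{-1/2}\max_{j\le n}|\eta\circ T^j|\to0$ in probability and $\delta\eta$ is negligible.
\item[(c)] If $F=4|\eta\,\delta\eta|+2(\delta\eta)^2$ is integrable, then $V_2^n(\delta\eta)^2\le F_{0,n}$ and $\delta\eta$ is negligible.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The sequence $n^{-1}(\eta\circ T^n-\eta)$ tends to $\int\delta\eta\in(-\infty,\infty]$ a.e., and to zero in probability.

(b) Fix $\eps>0$ and an integer $L$, and put $\ell=\lceil n/L\rceil$. Then
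\[
\max_{j\le n}|\eta\circ T^j|\le\max_{i<L}\big(|\eta|+V_3^\ell(\delta\eta)\big)\circ T^{i\ell},
\]
and so
\[
\limsup_n\mu\Big(\max_{j\le n}|\eta\circ T^j|>2\eps\sqrt n\Big)\le L\sup_\ell\mu\big(\ell^{-1}V_3^\ell(\delta\eta)^2>\eps^2L/2\big).
\]
The right-hand side tends to zero as $L\to\infty$, by uniform integrability. Negligibility follows from~\eqref{eq:interp}.

(c) Use $(x-y)^2\le2\big|x|x|-y|y|\big|$ and $2|\delta(\eta|\eta|)|\le F$ to get the bound. It implies that $\delta\eta$ is tame, so~(b) applies.
\end{proof}

The summation by parts in the next proof is the one used in~\cite[Section~3]{KM16}.

\begin{lemma}\label{lem:parts}
Suppose that $w$ and $\delta\eta$ are tame and that $\eta w\in L^1$. Then both $A=I(\delta\eta,w)$ and $A=I(w,\delta\eta)$ satisfy
\[
A\approx0,\qquad\|A\|_*\ll|\eta w|_1+\|\delta\eta\|\|w\|.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:shuffle} and Lemma~\ref{lem:cob}(b), it is enough to consider $A=I(\delta\eta,w)$. We have
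\[
A_{a,b}=\sum_{a\le j<b}(\eta\circ T^j-\eta\circ T^a)\,w\circ T^j=(\eta w)_{a,b}-(\eta\circ T^a)\,w_{a,b}.
\]
Choose $c\in[a,b)$ minimising $|\eta\circ T^c|$. Then $|\eta\circ T^j-\eta\circ T^c|\le2|\eta\circ T^j|$ for $a\le j<b$, so
$|A_{a,b}|\le2(|\eta w|)_{a,b}+|(\delta\eta)_{a,c}||w_{a,b}|$. Hence for every $q>2$,
\[
V_{q/2}^n(A)\le2(|\eta w|)_{0,n}+V_q^n(\delta\eta)V_q^n(w).
\]
This gives the norm bound and the uniform integrability of $n^{-1}V^n_{q/2}(A)$. Next, let $R_{a,b}=A_{a,b}-(b-a)\int\eta w$. Then
\[
V_\infty^n(R)\le V_\infty^n\big(\eta w-{\textstyle\int}\eta w\big)+V_\infty^n(w)\max_{a\le n}|\eta\circ T^a|.
\]
This is $o(n)$ in probability by the ergodic theorem and Lemma~\ref{lem:cob}(b). Now apply~\eqref{eq:interp}.
\end{proof}

\subsection{Trackers}

A Young function $\Phi$ is {\em nontrivial} if $\Phi(\omega,\cdot)\not\equiv0$ on a set of positive measure.

\begin{lemma}\label{lem:exist}
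Let $\cG$ be subinvariant, let $h\in L^1$ be $\cG$-measurable with $\int h=0$, and let $\Phi$ be a nontrivial $\cG$-measurable Young function. Then there are $\cG$-measurable functions $w,\eta:\Lambda\to\R$ and $\kappa:\Lambda\to[0,1]$ such that
\begin{equation}\label{eq:track}
w=h+\delta\eta,\qquad w=\kappa\,(h+\eta\circ T),\qquad\Phi(\eta)+\Phi^*(w)=\eta w.
\end{equation}
\end{lemma}

\begin{proof}
Let $J(y)=J(\omega,y)$ be the minimiser of $x\mapsto\frac12(x-y)^2+\Phi(\omega,x)$. It is $\cG$-measurable in $\omega$. Both $J(y)$ and $y-J(y)$ are odd, continuous and nondecreasing in $y$, and $y-J(y)$ is a subgradient of $\Phi$ at $J(y)$. Since $\Phi$ is finite, $J(y)\to\infty$ as $y\to\infty$. Wherever $\Phi\not\equiv0$, we have $y-J(y)>0$ for large $y$.

It suffices to solve $\eta=J(h+\eta\circ T)$, since $w=h+\delta\eta$ then satisfies~\eqref{eq:track}. Define
\[
\eta_0=0,\qquad y_k=h+\eta_k\circ T,\qquad\eta_{k+1}=J(y_k^+).
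\]
These functions are integrable, and $\eta_k$ increases to a limit $\bar\eta$. The set $\{\bar\eta=\infty\}$ is invariant. Suppose that it has full measure, so that $y_k\uparrow\infty$ a.e. Since $\int y_k=\int\eta_k$,
\[
0\le\int(\eta_{k+1}-\eta_k)=\int y_k^--\int\big(y_k^+-J(y_k^+)\big).
\]
The first integral on the right tends to zero, because $y_k^-\le|h|$. The second increases to a positive limit. This is a contradiction.

Hence $\bar\eta\ge0$ is finite a.e., and $\bar\eta\ge J(h+\bar\eta\circ T)$. The same argument for $-h$ yields a finite $\underline\eta\le0$ with $\underline\eta\le J(h+\underline\eta\circ T)$. Iterating the monotone map $\eta\mapsto J(h+\eta\circ T)$ from $\bar\eta$ produces a decreasing sequence bounded below by $\underline\eta$. Its limit is the required solution.
\end{proof}

We call $(w,\eta)$ a {\em $\Phi$-tracker} of $h$. Its {\em energy} is the nonnegative function
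\[
e=\kappa\,(h+\eta\circ T)^2=w^2+\eta w.
\]
For fixed $n$ and $0\le k\le n$, put
\begin{equation}\label{eq:rev}
x_k=h_{n-k,n},\qquad z_k=x_k-\eta\circ T^{n-k},\qquad\kappa_k=\kappa\circ T^{n-k}.
\end{equation}
By~\eqref{eq:track}, $z_k-z_0=w_{n-k,n}$, and
\[
z_k=(1-\kappa_k)z_{k-1}+\kappa_kx_k,\qquad e_{0,n}=\sum_{k=1}^n\kappa_k(x_k-z_{k-1})^2.
\]
So $z$ chases $x$. To analyse this recursion, fix $\omega$ and {\em mark} each $k\in\{1,\dots,n\}$ independently with probability $\kappa_k$. The time $0$ is always marked. Let $0=\tau_0<\tau_1<\cdots$ be the marks, let $\tau(k)$ be the last mark not exceeding $k$, and let $\bE$ denote expectation over the marks. By induction,
\begin{equation}\label{eq:marks}
z_k=\bE\,x_{\tau(k)}+\pi_kz_0,\qquad\text{where }\pi_k=\prod_{1\le i\le k}(1-\kappa_i),\quad z_0=-\eta\circ T^n.
\end{equation}

\begin{lemma}\label{lem:chase}
Let $(w,\eta)$ be a tracker of $h$ with energy $e$.
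\begin{itemize}
\item[(a)] $e_{0,n}\le2\,\bE\sum_i(x_{\tau_{i+1}}-x_{\tau_i})^2+2(\eta\circ T^n)^2$.
\item[(b)] $V_q^n(w)\le4V_q^n(h)+3(e_{0,n})^{1/2}$ for all $q\ge1$.
\item[(c)] If $h$ is tame and $e\in L^1$, then $w$ is tame, $\delta\eta$ is negligible, and
$\|w\|+\|\delta\eta\|\ll\|h\|+|e|_1^{1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
By~\eqref{eq:marks},
\begin{equation}\label{eq:lag}
x_k-z_{k-1}=\bE(x_k-x_{\tau(k-1)})-\pi_{k-1}z_0.
\end{equation}
Also $\sum_k\kappa_k\pi_{k-1}\le1$, and the mark at $k$ is independent of $\tau(k-1)$. Part~(a) follows on squaring~\eqref{eq:lag}, applying Jensen's inequality, multiplying by $\kappa_k$ and summing.

Write $V=V_q^n(h)$. Since $\tau(k)$ is nondecreasing in $k$, \eqref{eq:marks} and Minkowski's inequality give $V_q^n(w)\le V+(1-\pi_n)|z_0|$. By~\eqref{eq:lag}, $\pi_{k-1}|z_0|\le|x_k-z_{k-1}|+V$. Moreover,
\[
(1-\pi_n)^2\le1-\pi_n^3=\sum_k(\pi_{k-1}^3-\pi_k^3)\le3\sum_k\kappa_k\pi_{k-1}^3.
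\]
Therefore
\[
(1-\pi_n)^2z_0^2\le6\sum_k\kappa_k\pi_{k-1}\big\{(x_k-z_{k-1})^2+V^2\big\}\le6e_{0,n}+6V^2,
\]
which proves~(b). Part~(c) follows from~(b) and Lemma~\ref{lem:cob}(b), since $\delta\eta=w-h$.
\end{proof}

\subsection{Decomposition of elementary observables}

Let $f=m+\delta\chi$ be $\cG$-elementary and not a.e.\ zero. Its Young function $\Psi$ is nontrivial, since $\Psi^*(f)<\infty$ a.e. Put
\[
\Phi(x)=16\Psi(x/4),\qquad\text{so that}\qquad\Phi^*(y)=16\Psi^*(y/4).
\]
Let $(u,\theta)$ be a $\cG$-measurable $\Phi$-tracker of $m$, and let $\zeta=\chi-\theta$. Then
\begin{equation}\label{eq:dec}
f=u+\delta\zeta,\qquad u=m+\delta\theta.
\end{equation}

\begin{prop}\label{prop:dec}
We have
\begin{equation}\label{eq:decbound}
\int\big\{m^2+u^2+\Phi(\chi)+\Phi(\theta)+\Phi^*(f)+\Phi^*(u)\big\}\ll[f]^2.
\end{equation}
The observables $m$ and $u$ are tame, $\delta\theta$ and $\delta\zeta$ are negligible, and all four have norm $\|\cdot\|\ll[f]$. Moreover, $\int V_2^n(\delta\zeta)^2\ll n[f]^2$.
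\end{prop}

\begin{proof}
Let $G=\Psi(\chi)+\Psi^*(f)$. By convexity, $\Phi(\chi)+\Phi^*(f)\le4G$. By Young's inequality and~\eqref{eq:track}, $|\chi f|\le G$ and
\[
|\theta f|+|\chi u|\le4\big\{\Psi(\theta/4)+\Psi^*(f)+\Psi(\chi)+\Psi^*(u/4)\big\}=\tfrac14\theta u+4G.
\]
Since $\delta\zeta=f-u$, it follows that
\[
\delta(\zeta^2)=2(\chi-\theta)(f-u)+(f-u)^2\ge\tfrac32\theta u+(f-u)^2-10G.
\]
As $\theta u\ge0$, Lemma~\ref{lem:cob}(a) applies and gives $\int\{\frac32\theta u+(f-u)^2\}\le10\int G$. This bounds all the terms in~\eqref{eq:decbound} except $m^2$.

For $R>0$, let $\phi=\phi_R$ be the $C^1$ function with $\phi(0)=\phi'(0)=0$ and $\phi''=2\cdot1_{[-R,R]}$. It is convex and Lipschitz. Since $m,u\in L^1$ and $\theta\circ T+m=\theta+u$, the coboundary $\delta(\phi(\theta))$ is integrable, and so has mean zero. Also $\int\phi'(\theta\circ T)\,m=0$, because $\theta$ is $\cG$-measurable. Hence
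\[
\int\big\{\phi(\theta\circ T+m)-\phi(\theta\circ T)-\phi'(\theta\circ T)m\big\}
=\int\big\{\phi(\theta+u)-\phi(\theta)\big\}\le\int(2\theta u+u^2),
\]
where we used $\theta u\ge0$ and $|\phi'(x)|\le2|x|$. The integrand on the left is nonnegative and tends to $m^2$ as $R\to\infty$. Fatou's lemma completes the proof of~\eqref{eq:decbound}.

The claims for $m$, $u$ and $\delta\theta$ now follow from Proposition~\ref{prop:mart}(a) and Lemma~\ref{lem:chase}(c). Finally,
$\int|\zeta\,\delta\zeta|\le\int(|\chi|+|\theta|)(|f|+|u|)\ll[f]^2$ by Young's inequality, so Lemma~\ref{lem:cob}(c) gives the claims for $\delta\zeta$.
\end{proof}

To compare observables with different Young functions, we track the two parts of $f$ once more. Both $u$ and $\delta\zeta$ have mean zero by Lemma~\ref{lem:cob}(a), so Lemma~\ref{lem:exist} applies to them.

\begin{prop}\label{prop:retrack}
Let $\Upsilon$ be any nontrivial $\cG$-measurable Young function. Let $(w,\eta)$ be an $\Upsilon$-tracker of $\delta\zeta$, or a $\cG$-measurable $\Upsilon$-tracker of $u$. Then its energy satisfies $\int e\ll[f]^2$.
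\end{prop}

\begin{proof}
It suffices to show that
\begin{equation}\label{eq:Y}
e_{0,n}\le Y_n+Z_n,\quad\text{where }Y_n\ge0,\quad\int Y_n\ll n[f]^2,\quad Z_n/n\to0\text{ in probability.}
\end{equation}
Indeed, the ergodic theorem then gives $\int e\le\liminf Y_n/n$ a.e.\ along a subsequence, and Fatou's lemma applies. For a tracker of $\delta\zeta$, Lemma~\ref{lem:chase}(a) gives~\eqref{eq:Y} with $Y_n=2V_2^n(\delta\zeta)^2$ and $Z_n=2(\eta\circ T^n)^2$.

Now consider a tracker of $u$. Let $x_k$, $z_k$ and the marks $\tau_j$ be those associated with the tracker $(u,\theta)$ of $m$. Thus $x$ is a martingale and $z_k-z_0=u_{n-k,n}$. Let $\sigma_i$ be the marks associated with $(w,\eta)$, chosen independently of the $\tau_j$ given $\omega$. By Lemma~\ref{lem:chase}(a), followed by~\eqref{eq:marks} and Jensen's inequality,
\begin{align*}
e_{0,n}&\le2\,\bE\sum_i(z_{\sigma_{i+1}}-z_{\sigma_i})^2+2(\eta\circ T^n)^2\\
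&\le4\,\bE\sum_i\big(x_{\tau(\sigma_{i+1})}-x_{\tau(\sigma_i)}\big)^2+4(\theta\circ T^n)^2+2(\eta\circ T^n)^2.
\end{align*}
Denote the first term on the last line by $Y_n$. If the $i$th summand is nonzero, then there is a $j$ with
\[
\tau(\sigma_i)=\tau_j\le\sigma_i<\tau_{j+1}\le\tau(\sigma_{i+1})\le\sigma_{i+1},
\]
and each $j$ arises from at most one $i$. Splitting the increment at time $\sigma_i$, we obtain
\begin{equation}\label{eq:two}
Y_n\le8\,\bE\Big\{\sum_i\max_{\sigma_i\le k\le\sigma_{i+1}}(x_k-x_{\sigma_i})^2+\sum_j\max_{\tau_j\le k\le\tau_{j+1}}(x_k-x_{\tau_j})^2\Big\}.
\end{equation}
Generate the marks from independent uniform random variables, adjoined to the filtration $T^{-(n-k)}\cG$. Then $x$ remains a martingale. Both trackers are $\cG$-measurable, so the marks are stopping times; we set them equal to $n$ once they run out. By Doob's inequality and optional sampling, each sum in~\eqref{eq:two} has expectation at most $4n|m|_2^2$. This proves~\eqref{eq:Y}.
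\end{proof}

\subsection{Iterated WIP}
\label{sec:IWIP}

\begin{prop}\label{prop:bil}
Let $\cG'\subset\cG$ be subinvariant. Let $f$ be $\cG$-elementary and $g$ be $\cG'$-elementary, neither a.e.\ zero, with martingale parts $m$ and $m'$. Suppose that both Young functions are $\cG'$-measurable. Then
\[
I(f,g)\approx I(m,m'),\qquad I(g,f)\approx I(m',m),\qquad\|I(f,g)\|_*+\|I(g,f)\|_*\ll[f][g].
\]
\end{prop}

\begin{proof}
Replacing $(f,m,\chi,\Psi)$ by $(\lambda f,\lambda m,\lambda\chi,\lambda^2\Psi(\cdot/\lambda))$ multiplies $[f]$ by $\lambda>0$. So we may assume that $[f]=[g]=1$. Call an array $A$ {\em small} if $A\approx0$ and $\|A\|_*\ll1$. Decompose $f$ as in~\eqref{eq:dec}, and use primes for the corresponding objects for $g$. Then
\[
I(f,g)=I(\delta\zeta,u')+I(\delta\zeta,\delta\zeta')+I(u,\delta\zeta')+I(u,u').
\]

Let $h$ be $u'$ or $\delta\zeta'$. Write $h=w-\delta\eta$, where $(w,\eta)$ is a $\Phi$-tracker of $h$, chosen $\cG'$-measurable if $h=u'$. By Proposition~\ref{prop:retrack} (applied to $g$) and Lemma~\ref{lem:chase}(c), $w$ is tame, $\delta\eta$ is negligible, and
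\[
\|w\|+\|\delta\eta\|+\int\{\Phi(\eta)+\Phi^*(w)\}\ll1.
\]
By~\eqref{eq:decbound} and Young's inequality, the products $\zeta w$, $\theta w$, $\eta\,\delta\zeta$ and $\eta u$ all have $L^1$ norm $\ll1$. Hence Lemma~\ref{lem:parts} shows that
\[
I(\delta\zeta,h)=I(\delta\zeta,w)-I(\delta\zeta,\delta\eta)
\]
is small, and likewise $I(h,\delta\zeta)$. Exchanging the roles of $f$ and $g$, which is possible since $\Phi'$ is $\cG$-measurable, we find that $I(u,\delta\zeta')$ is small too.

It remains to treat $I(u,u')$. With $h=u'$,
\[
I(u,u')=I(m,m')+I(m,w-m')+I(\delta\theta,w)-I(u,\delta\eta).
\]
The last two terms are small by Lemma~\ref{lem:parts}. The observable $w-m'=\delta\theta'+\delta\eta$ is negligible and $\cG$-measurable. So Proposition~\ref{prop:mart}(b) shows that $I(m,w-m')$ is small, and also that $\|I(m,m')\|_*\ll1$. This proves the statements for $I(f,g)$. Those for $I(g,f)$ follow from~\eqref{eq:shuffle}, since $f-m$ and $g-m'$ are negligible.
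\end{proof}

\begin{pfof}{Theorem~\ref{thm:main}}
Discard those $f_{\alpha i}$ that vanish a.e. Let $f\circ T^k$ and $g\circ T^l$ be two of the terms in~(H), and let $m_f$, $m_g$ be the martingale parts of $f$, $g$. The observable $f\circ T^k$ is $T^{-k}\cF_0$-elementary, with martingale part $m_f\circ T^k$ and with $[f\circ T^k]=[f]$. The sigma-algebras $T^{-k}\cF_0$ are nested, and either alternative in~(H) gives the measurability needed in Proposition~\ref{prop:bil}. Also $m_f\circ T^k-m_f$ is the coboundary of an $L^2$ function, so it is negligible by Lemma~\ref{lem:cob}(c). Hence Proposition~\ref{prop:bil} and Lemma~\ref{lem:parts} give
\[
I(f\circ T^k,g\circ T^l)\approx I(m_f\circ T^k,m_g\circ T^l)\approx I(m_f,m_g),
\]
and each of these arrays has norm $\ll[f][g]$. Similarly, $f\circ T^k-m_f$ is negligible and $\|f\circ T^k\|+\|m_f\|\ll[f]$.

Define the $\cF_0$-martingale difference $m\in L^2(\Lambda,\R^d)$ by $m^\alpha=\sum_im_{f_{\alpha i}}$. Summing the estimates above, we obtain $\|v^\alpha\|\ll N$ and $\|I(v^\alpha,v^\beta)\|_*\ll N^2$, which proves~(b). We also obtain that $v^\alpha-m^\alpha$ is negligible and that $I(v^\alpha,v^\beta)\approx I(m^\alpha,m^\beta)$. Define $M_n$, $\BBM_n$ from $m$ as $W_n$, $\BBW_n$ are defined from $v$. Then there is a matrix $E$ such that, for every $K$,
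\begin{equation}\label{eq:approx}
\int\sup_{t\le K}\big\{|W_n(t)-M_n(t)|^2+|\BBW_n(t)-\BBM_n(t)-tE|\big\}\to0.
\end{equation}
Since $\int M_n(1)\otimes M_n(1)=\int m\otimes m$ and $\int\BBM_n(1)=0$, part~(a) follows with $\Sigma=\int m\otimes m$.

By~\cite[Lemma~4.5]{KM16}, if $T$ is ergodic and $m\in L^2\cap\ker P$, then $(M_n,\BBM_n)\to_w(W,\int W\otimes dW)$, where $W$ has covariance $\int m\otimes m$. Applying this on $(\Lambda,\cF_0,\mu)$ and using~\eqref{eq:approx}, we get~(c) for $\nu=\mu$.

For general $\nu$ we argue as in~\cite{GM22}. By~\cite[Theorem~1]{Zweimuller07}, it suffices to check that $(W_n,\BBW_n)\circ T-(W_n,\BBW_n)\to0$ in $\mu$-probability, uniformly on each interval $[0,K]$. This difference is at most
\[
2n^{-1/2}\max_{j\le nK}|v\circ T^j|\,\big(1+\|W_n\|_{p\var;[0,K]}\big),
\]
which tends to zero in probability by~(b), since $v\in L^2$.
\end{pfof}

\section{Gordin criteria}
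\label{sec:gordin}

In this section we give explicit conditions implying~(H).

\begin{thm}\label{thm:Q}
Let $v=m+\delta\chi\in L^2(\Lambda,\R^d)$, where $m$ is an $\cF_0$-martingale difference and $\chi$ is measurable. Suppose that for each $\alpha$, either
\begin{itemize}
\item[(a)] $\int_0^1Q_{v^\alpha}Q_{\chi^\alpha}\,dt<\infty$, or
\item[(b)] $v^\alpha$ is $\cF_0$-measurable and $v^\alpha\chi^\alpha\in L^1$.
\end{itemize}
Then each $v^\alpha$ is $\cF_0$-elementary, so Theorem~\ref{thm:main} applies.
\end{thm}

\begin{proof}
We drop the index $\alpha$. In case~(b), take $\Psi(\omega,x)=|v(\omega)||x|$, so that $\Psi^*(v)=0$. In case~(a), take $\Psi(x)=x^2/2$ if $\chi$ is bounded. Otherwise, set
\[
\Psi(x)=\int_0^{|x|}Q_v\big(\mu(|\chi|>s)\big)\,ds.
\]
Since $s<Q_\chi(t)$ if and only if $\mu(|\chi|>s)>t$, the number $Q_v(t)$ is a subgradient of $\Psi$ at $Q_\chi(t)$. Thus $\Psi(Q_\chi)+\Psi^*(Q_v)=Q_\chi Q_v$. Integrating over $(0,1)$ gives~\eqref{eq:elem}.
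\end{proof}

Write $\E_j=\E(\,\cdot\,|T^j\cF_0)$. The $L^1$ Gordin criterion of~\cite[Section~3]{GM22}, for $T$ invertible and $v\in L^\infty$, is
\begin{equation}\label{eq:L1}
\sum_{j\ge1}|\E_0(v\circ T^{-j})|_1+\sum_{j\ge0}|\E_0(v\circ T^j)-v\circ T^j|_1<\infty.
\end{equation}
The next result shows that this suffices, and also covers unbounded observables.

\begin{thm}\label{thm:L1}
Let $v\in L^r(\Lambda,\R^d)$ have mean zero, where $2\le r\le\infty$, and let $1/r+1/r'=1$. Suppose that either
\begin{itemize}
\item[(a)] $T$ is invertible, and the series $\sum_{j\ge1}\E_0(v\circ T^{-j})$ and $\sum_{j\ge0}\{\E_0(v\circ T^j)-v\circ T^j\}$ converge in $L^{r'}$, or
\item[(b)] the series $\sum_{j\ge1}P^jv$ converges in $L^{r'}$.
\end{itemize}
Then the conclusions of Theorem~\ref{thm:main} hold. In particular, they hold if $T$ is invertible, $v\in L^\infty$ and~\eqref{eq:L1} is satisfied. In that case $E=\sum_{j\ge1}\int v\otimes(v\circ T^j)$, and this series converges absolutely.
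\end{thm}

\begin{proof}
The decompositions used here are standard~\cite{Gordin69,Volny93}. In case~(b), take $\cF_0=\cF$ and $\chi=\sum_{j\ge1}P^jv$; then $v-\delta\chi\in\ker P$. In case~(a), put $g_j=\E_0(v\circ T^j)$ for $j<0$ and $g_j=\E_0(v\circ T^j)-v\circ T^j$ for $j\ge0$. Then $\chi_k=\sum_{|j|\le k}g_j$ converges in $L^{r'}$ to some $\chi$, and
\[
v-\delta\chi_k=\sum_{j=-k+1}^{k+1}(\E_0-\E_{-1})(v\circ T^j)+g_{-k}-g_{k+1}.
\]
So $v-\delta\chi$ is an $L^1$ limit of $\cF_0$-martingale differences, and is one itself. In both cases $\int_0^1Q_vQ_\chi\,dt\le|v|_r|\chi|_{r'}$, and Theorem~\ref{thm:Q} applies.

Finally, suppose that $v\in L^\infty$. For $k,l\ge1$,
\[
\int v\otimes(v\circ T^{k+l})=\int g_{-k}\otimes(v\circ T^l)-\int(v\circ T^{-k})\otimes g_l.
\]
Taking $|k-l|\le1$ gives absolute convergence under~\eqref{eq:L1}.
\end{proof}

By~\eqref{eq:bdd}, for bounded $v$ the bound in Theorem~\ref{thm:main}(b) becomes $CK|v|_\infty(|v|_1+|\chi|_1)$.

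Hypothesis~(H) is not restricted to observables of the form~\eqref{eq:mc}. The next result places within it the nonadapted forms of the conditions of Hannan~\cite{DMV07,Hannan79} and Maxwell \& Woodroofe~\cite{MW00,PU05,Volny07}, as well as the condition of Dedecker \& Rio~\cite{DR00}.

\begin{prop}\label{prop:other}
Let $f\in L^2(\Lambda,\R)$ have mean zero. In cases \textup{(a)} and \textup{(b)} below, $T$ is invertible and $f$ satisfies \textup{(H)} with nonrandom Young functions. In case \textup{(c)}, $f$ is $\cF$-elementary.
\begin{itemize}
\item[(a)] $f=\sum_{k\in\Z}D_k$, where $D_k=(\E_k-\E_{k-1})f$ and $\sum_k|D_k|_2<\infty$.
\item[(b)] $\displaystyle\sum_{l\ge0}2^{-l/2}\Big\{\Big|\sum_{0\le j<2^l}\E_0(f\circ T^{-j})\Big|_2+\Big|\sum_{0\le j<2^l}(I-\E_0)(f\circ T^j)\Big|_2\Big\}<\infty$.
\item[(c)] $\sum_{j\ge1}fP^jf$ converges in $L^1$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Each $D_k\circ T^k$ is an $\cF_0$-martingale difference. Take $\chi=0$ and $\Psi(x)=x^2/2$.

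(b) Define the contraction $S$ of $L^2$ by $Sg=\E_0(g\circ T^{-1})$ on the range of $\E_0$, and by $Sg=(I-\E_0)(g\circ T)$ on its kernel. On these two subspaces, respectively,
\[
(I-S)g=(g-\E_{-1}g)+\delta(Sg),\qquad(I-S)g=\E_0(g\circ T)-\delta g.
\]
In each case this is a martingale difference plus a coboundary $\delta\chi$ with $|\chi|_2\le|g|_2$. Let $h$ be $\E_0f$ or $f-\E_0f$, and let $A_n=n^{-1}\sum_{j<n}S^j$. The hypothesis says that $\sum_l2^{l/2}|A_{2^l}h|_2<\infty$. Hence $h=\sum_{l\ge0}f_l$ where, with $n=2^l$,
\[
f_l=(A_n-A_{2n})h=\tfrac12(I-S^n)A_nh=(I-S)\big(\tfrac n2A_n^2h\big).
\]
Taking $\Psi(x)=x^2/(2n)$ gives $[f_l]^2\le2n|A_nh|_2^2$, so $\sum_l[f_l]<\infty$.

(c) We may assume that $f\ne0$. For $0<s<1$, set $\chi_s=\sum_{j\ge1}s^{j-1}P^jf$ and $m_s=f+s\chi_s-\chi_s\circ T$. Then $Pm_s=0$, and
\[
f=m_s+\delta\chi_s+(1-s)\chi_s,\qquad|m_s|_2^2=|f+s\chi_s|_2^2-|\chi_s|_2^2\le\int(f^2+2sf\chi_s).
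\]
As $s\to1$, $f\chi_s$ converges in $L^1$, and $(1-s)\chi_s\to0$ in $L^2$ by the mean ergodic theorem. So $m_s$ is bounded in $L^2$. By Mazur's lemma, there are convex combinations $\chi^{(i)}$ of the $\chi_s$ such that $f\chi^{(i)}$ converges a.e.\ and in $L^1$, and $\delta\chi^{(i)}\to f-m$ a.e.\ for some $m\in L^2\cap\ker P$. The set where $\chi^{(i)}$ converges is invariant and contains $\{f\ne0\}$, so it has full measure. The limit $\chi$ satisfies Theorem~\ref{thm:Q}(b).
\end{proof}

\section{Examples}
\label{sec:ex}

\subsection{Slow contraction}

Consider the time-one maps of intermittent solenoidal flows discussed in~\cite[Section~4.2]{GM22}, with intermittency parameter $\gamma$. As there, we take typical flows and sufficiently smooth observables. Suppose that the contraction along stable leaves is as slow as the expansion. By~\cite[Proposition~3.1 and Section~4.2]{GM22}, both series in Theorem~\ref{thm:L1}(a) are absolutely convergent in $L^q$ for $1\le q<\gamma^{-1}-1$. The hybrid criterion of~\cite{GM22} needs $q=2$, and so gives the iterated WIP for $\gamma<\frac13$. Theorem~\ref{thm:L1} needs only $q=1$, and gives it for all $\gamma<\frac12$.

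\subsection{Optimality}

\begin{thm}\label{thm:sharp}
For each of \textup{(a)--(c)} below, there is an ergodic map $T$ and an observable $v=m+\delta\chi\in L^2(\Lambda,\R^2)$ with the stated properties, such that $m\in L^2$ is an $\cF_0$-martingale difference, $W_n$ converges to a nondegenerate Brownian motion, and
\[
\BBW_n^{12}(1)-\BBW_n^{21}(1)\to\infty\quad\text{in probability.}
\]
\begin{itemize}
\item[(a)] $\cF_0=\cF$, $Q_v\le Q$ and $Q_\chi\le R$. Here $Q,R:(0,1]\to(0,\infty)$ are any given nonincreasing functions with $\int_0^1Q^2\,dt<\infty$ and $\int_0^1QR\,dt=\infty$.
\item[(b)] $\cF_0=\cF$, $|v|\le1$ and $|P^nv|_1\le a_n$ for $n\ge1$. Here $a_n>0$ is any given nonincreasing sequence with $\sum a_n=\infty$.
\item[(c)] $|v||\chi|\equiv0$, and $\chi\in L^q$ for all $q<2$.
\end{itemize}
\end{thm}

\begin{rmk}
Let $Q$ be square integrable. By Theorem~\ref{thm:Q} and part~(a), the tail bounds $Q_v\le Q$ and $Q_\chi\le R$ guarantee the iterated WIP if and only if $\int_0^1QR\,dt<\infty$. In part~(c), $\Psi(\omega,x)=|v(\omega)||x|$ satisfies~\eqref{eq:elem} for both components. So the $\cF_0$-measurability of $\Psi$ cannot be dropped from Theorem~\ref{thm:main}.
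\end{rmk}

All three examples are towers over Bernoulli shifts. Take a countable alphabet in which the letter $\la$ has probability $\rho_\la$ and length $\ell_\la\ge1$, with $\bar\ell=\sum\rho_\la\ell_\la<\infty$. Let
\[
\Lambda=\{(\omega,j):\omega=(\omega_0,\omega_1,\dots),\ 0\le j<\ell_{\omega_0}\},
\]
with the usual tower map $T$ and ergodic measure $\mu=(\rho^{\mathbb N}\times\text{counting})/\bar\ell$. Each letter carries two paths $S_\la,M_\la:\{0,\dots,\ell_\la\}\to\R^2$, which start at $0$ and have the same endpoint. At $(\omega,j)$, writing $\la=\omega_0$, define
\[
v=S_\la(j+1)-S_\la(j),\qquad m=M_\la(j+1)-M_\la(j),\qquad\chi=S_\la(j)-M_\la(j).
\]
Then $v=m+\delta\chi$. Let $x\wedge y=x^1y^2-x^2y^1$, and let $\cA(X)=\sum_{i<j}x_i\wedge x_j$ for a path $X$ with steps $x_i$. Put
\[
D_\la=\max_j|S_\la(j)-M_\la(j)|,\qquad\Delta_\la=\cA(S_\la)-\cA(M_\la).
\]

\begin{lemma}\label{lem:tower}
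Suppose that $m\in L^2$ is a martingale difference and that
\[
\Delta_\la\ge0,\qquad\sum_\la\rho_\la\Delta_\la=\infty,\qquad\lim_{x\to\infty}x^2\sum_{D_\la>x}\rho_\la=0.
\]
Then $W_n$ converges to Brownian motion with covariance $\int m\otimes m$, and $\BBW_n^{12}(1)-\BBW_n^{21}(1)\to\infty$ in probability.
\end{lemma}

\begin{proof}
Under $\mu$, the letters $\omega_1,\omega_2,\dots$ are independent with law $\rho$. Hence $\max_{j\le n}|\chi\circ T^j|\le\max_{i\le n}D_{\omega_i}=o(\sqrt n)$ in probability, and the WIP passes from $m$ to $v$. Let $g=\chi\wedge v-m\wedge(\chi\circ T)$. Summation by parts gives
\[
\sum_{0\le i<j<n}\big\{(v\circ T^i)\wedge(v\circ T^j)-(m\circ T^i)\wedge(m\circ T^j)\big\}
=g_{0,n}-\chi\wedge v_{0,n}+m_{0,n}\wedge(\chi\circ T^n).
\]
The same identity shows that $g$ sums to $\Delta_\la$ along a complete letter $\la$. By stationarity, the incomplete letters at the two ends contribute $O(1)$ in probability. So $g_{0,n}/n\to\infty$ in probability, by the strong law of large numbers. The two boundary terms and the iterated sum for $m$ are $O(n)$ in probability.
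\end{proof}

\begin{pfof}{Theorem~\ref{thm:sharp}(a) and (b)}
We use two kinds of letters. There are four equally likely letters of length one, for which $S=M$ is a single step of size $s_0$ along a coordinate axis. The other letters are loops, indexed by $k$. For these, $M\equiv0$, and $S$ runs anticlockwise round a square in $4L_k$ steps of size $s_k$. Then $Pm=0$, the covariance is nondegenerate, and $\Delta_k=D_k^2=2L_k^2s_k^2$.

Suppose that we have summable weights $\bar\rho_k$ with $\sum\bar\rho_kD_k^2=\infty$. Then there are $\rho_k\le\bar\rho_k$ satisfying the hypotheses of Lemma~\ref{lem:tower}. To see this, let $c_l$ be the sum of $\bar\rho_kD_k^2$ over those $k$ with $2^{l-1}<D_k\le2^l$. Each $c_l$ is finite and $\sum_{l\ge1}c_l=\infty$. Choose $0\le c_l'\le c_l$ with $c_l'\to0$ and $\sum c_l'=\infty$, and scale down the weights in each group accordingly. The remaining probability is given to the letters of length one.

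For~(a), let $s_k=Q(2^{-k})$ and $r_k=R(2^{-k})/\sqrt2$. Then $\sum2^{-k}s_k^2<\infty$ and $\sum2^{-k}s_kr_k=\infty$. So the second series still diverges when restricted to those $k\ge1$ with $r_k\ge s_k$. For these $k$, take
\[
L_k=[r_k/s_k],\qquad\bar\rho_k=2^{-k}/(8L_k).
\]
Then $\sum\bar\rho_kD_k^2=\infty$. For $k\ge0$, the loops with index greater than $k$ occupy measure at most $2^{-k-1}$. Elsewhere, $|v|\le Q(2^{-k})$ and $|\chi|\le R(2^{-k})$. Hence $Q_v\le Q$ and $Q_\chi\le R$.

For~(b), replace $a_n$ by $\min\{a_n,1/n\}$, which is still not summable by Cauchy condensation. Take $s_0=1$ and, for $k\ge1$,
\[
s_k=1,\qquad L_k=2^k,\qquad\bar\rho_k=(a_{4L_k}-a_{8L_k})/(4L_k).
\]
Summation by parts gives $\sum\bar\rho_kD_k^2=\infty$. Divide $\rho_k$ equally between the loop $S$ and the loop $-S$, which has the same value of $\cA$. By this symmetry, $P^nv(\omega,j)=0$ for $j<n$. Therefore
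\[
|P^nv|_1\le\mu(j\ge n)\le\sum_{4L_k>n}4L_k\bar\rho_k\le a_n.\qedhere
\]
\end{pfof}

\begin{pfof}{Theorem~\ref{thm:sharp}(c)}
Let $\xi$ be a simple random walk on $\Z^2$. For an interval $J$ of steps, let $\xi_J$ be the displacement of $\xi$ over $J$, and let $\cA_J$ be the value of $\cA$ on this piece of the walk. Call $J$ {\em $k$-good} if $|\xi_J|^2\le|J|$ and $\cA_J\le-2^k|J|$.

We claim that for each $k$ there is a power of two, $N_k$, such that the $k$-good dyadic subintervals of $[0,N_k)$ cover at least $N_k/2$ steps in expectation. Let $J_0\subset J_1\subset\cdots$ be intervals in $\Z$ with $|J_l|=2^l$. The pair $(2^{-l/2}\xi_{J_l},2^{-l}\cA_{J_l})$ converges in law to the endpoint of a planar Brownian motion and twice its L\'evy area. This limit law has full support. So with positive probability, there is an $\eps>0$ such that
\[
|\xi_{J_l}|^2\le2^l\quad\text{and}\quad\cA_{J_l}\le-(2^k+\eps)2^l\quad\text{for infinitely many $l$.}
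\]
For large $l$, a finite permutation of the steps in $\bigcup J_l$ fixes $\xi_{J_l}$ and changes $\cA_{J_l}$ by a bounded amount. By the Hewitt--Savage law, the event has probability one. Now choose the intervals at random, each $J_l$ being equally likely to be the left or the right half of $J_{l+1}$. It follows that a uniformly chosen step of $[0,2^l)$ lies in a $k$-good dyadic subinterval with probability tending to one. This proves the claim.

Let $s_k=2^{N_k}$. The letters are pairs $(k,\xi)$, where $k\ge1$ and $\xi$ is a walk with $N_k$ steps. The index $k$ has probability $c\,2^{-k}N_k^{-1}s_k^{-2}$, where $c$ is a normalising constant, and $\xi$ is uniformly distributed given $k$. Put $M=s_k\xi$. To obtain $S$ from $M$, in each maximal $k$-good dyadic interval make the whole displacement at the first step and then stay still. At each time, either $\chi=0$ or $v=0$.

Let $\cF_0$ be generated by $m\circ T^j$, $j\ge0$. Changing the sign of the current step of $\xi$ preserves $\mu$, changes the sign of $m$, and fixes $m\circ T^j$ for $j\ge1$. So $m$ is an $\cF_0$-martingale difference. Its covariance is a positive multiple of the identity. Next,
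\[
\int|v|^2\le\int|m|^2=c/\bar\ell,\qquad
\int|\chi|^q\le c\sum_k2^{-k}(2N_k)^qs_k^{q-2}<\infty\quad\text{for $q<2$.}
\]
Since $D_\la\le2s_k\max_j|\xi(j)|$, Doob's inequality gives $\sum\rho_\la D_\la^2<\infty$. Finally, $\Delta_\la=-s_k^2\sum_J\cA_J\ge0$, where the sum is over the maximal $k$-good dyadic intervals. By the claim, each $k$ contributes at least $c/2$ to $\sum\rho_\la\Delta_\la$. Hence Lemma~\ref{lem:tower} applies.
\end{pfof}

\section{Application to homogenisation}
\label{sec:fs}

Let $a:\R^e\to\R^e$ and $b:\R^e\to\R^{e\times d}$ have finite $C^{1+\eps}$ and $C^{2+\eps}$ norms respectively, for some $\eps>0$. For $\xi\in\R^e$, consider
\[
x^{(n)}_{j+1}=x^{(n)}_j+n^{-1}a(x^{(n)}_j)+n^{-1/2}b(x^{(n)}_j)\,v\circ T^j,\qquad x^{(n)}_0=\xi,
\]
and set $X_n(t)=x^{(n)}_{[nt]}$. The homogenisation results in~\cite[Section~5]{GM22} require a special form of $b$, and the general result quoted there requires an $L^4$ Gordin criterion. The variation bounds in Theorem~\ref{thm:main} remove both restrictions.

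\begin{cor}
Assume \textup{(H)}; for instance, let $T$ be invertible and let $v\in L^\infty$ have mean zero and satisfy~\eqref{eq:L1}. Let $\nu$, $W$ and $E$ be as in Theorem~\ref{thm:main}. Then $X_n\to_wX$ in $D([0,\infty),\R^e)$ on $(\Lambda,\nu)$, where
\[
dX=\Big\{a(X)+\sum_{\alpha,\beta,\gamma}E^{\gamma\beta}\,\partial_\alpha b^\beta(X)\,b^{\alpha\gamma}(X)\Big\}\,dt+b(X)\,dW,\qquad X(0)=\xi,
\]
and $b^\beta$ denotes the $\beta$th column of $b$.
\end{cor}

\begin{proof}
We use the following facts about c\`adl\`ag rough paths~\cite{CFKMZ19,CFKMZ22,FZ18}. Let $p>2$ and $s>1$ be close enough to $2$ and $1$. On $[0,K]$, the solution of the rough differential equation
\[
dX=a(X^-)\,dV+b(X^-)\,d\mathbf W
\]
depends continuously, in the uniform norm, on $V$ in the $s$-variation metric and on $\mathbf W$ in the $p$-variation rough path metric. For $V(t)=[nt]/n$ and $\mathbf W=(W_n,\BBW_n)$, the solution is $X_n$. For $V(t)=t$ and $\mathbf W=(W,\BBW)$, it is the solution of the stated SDE.

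By Theorem~\ref{thm:main}(c) and the Skorokhod representation theorem, we may realise the processes so that $(W_n,\BBW_n)\to(W,\BBW)$ uniformly on $[0,K]$ almost surely. Choose $2<q<p$. By Theorem~\ref{thm:main}(b), the $q$-variation rough path norms are tight under $\mu$, and hence under $\nu$. By interpolation as in~\eqref{eq:interp}, the convergence holds in probability in the $p$-variation metric. Similarly, $[nt]/n\to t$ in $s$-variation. The result follows from continuity of the solution map.
\end{proof}

\end{document}
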